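\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\ad}{ad}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bz}{\mathbf{z}}
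\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Lifetime of passive quantum memories on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the interaction graph of a spin system limits the time for which it can hold quantum information in a heat bath. Our main result concerns graphs with $n$ vertices whose balls of radius $r$ contain $O(r^D)$ vertices, where $D\geq2$ is any real number. For every bounded finite-range Hamiltonian, commuting or not, and every positive temperature, we show that the thermal evolution is close to an entanglement-breaking channel after time $\exp(n^{1-2/D}\operatorname{polylog}n)$. No Euclidean structure is assumed. A stretched-exponential lifetime therefore requires intrinsic dimension strictly larger than two, and for integer $D\geq3$ the exponent is optimal. The proof combines a Markov property of metastable states, whose cost is the treewidth of the erased region, with a partition of any such graph into two parts of treewidth $n^{1-2/D}\operatorname{polylog}n$.
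\end{abstract}

\section{Introduction}

We study the lifetime of a qubit stored in a spin system that is exposed to thermal noise and receives no active correction. Our central result bounds this lifetime in terms of the volume growth of the interaction graph alone. It applies to fractals and to graphs with no given embedding in space, and it identifies two as the dimension up to which self-correction is impossible in any geometry.

To be more specific, consider $n$ spins with a finite-range Hamiltonian $H$, evolving under a Lindblad generator $\mL$ that preserves the Gibbs state at a fixed inverse temperature $\beta$. A qubit is encoded by an arbitrary channel, exposed to $\e^{t\mL}$ and decoded by an arbitrary channel. The memory time $t_{\mathrm{mem}}$ is the supremum of the times $t$ at which entanglement fidelity $2/3$ can be reached in this way. We call a family of systems self-correcting if $\log t_{\mathrm{mem}}$ grows at least like a power of $n$.

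For a Euclidean box of side $L$ and integer dimension $D$ the situation is by now understood. Stabilizer codes have energy barriers $O(L^{D-2})$ \cite{BT09}. Self-correction is possible in four dimensions \cite{DKLP02,AHHH10} and in three \cite{BDL26}, and Yuan's codes reach $\log t_{\mathrm{mem}}\geq L^{D-2}/\operatorname{polylog}L$ for all $D\geq3$ \cite{Y26}. Douglas and Mghirbi \cite{DM26} proved the upper bound $\log t_{\mathrm{mem}}\leq L^{D-2}\operatorname{polylog}L$ for all finite-range Hamiltonians in a box. This is the work closest to ours. It also quotes a polynomial bound in the plane, and bounds without logarithms for commuting interactions; see \cite[Table 1]{DM26}.

These results leave open what happens when the spins do not fill a box. Candidate memories have been proposed on fractals of dimension slightly above two \cite{B16}, and the interaction graph is known to constrain the parameters of codes \cite{BK22}. Lu, Fu and Liu \cite{LFL26} introduced an intrinsic dimension of codes and proved a conditional obstruction: a stabilizer code whose geometry admits a transverse projection of Assouad dimension below two has a constant energy barrier. A bound for the surrounding box cannot detect intrinsic dimension. For a two-dimensional structure in $\mathbb R^3$, for example, it allows an exponential lifetime.

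Our main theorem removes the ambient space from the problem. If balls of radius $r$ contain $O(r^D)$ vertices for a real number $D\geq2$, then
\begin{align*}
\log t_{\mathrm{mem}}\leq n^{1-2/D}\operatorname{polylog}n
\end{align*}
for every bounded finite-range Hamiltonian (Theorem \ref{thm: dimension}). In particular, no family of dimension at most two is self-correcting. Neither a projection nor a stabilizer structure is required. The same conclusion holds on planar graphs of polynomial growth of any degree (Corollary \ref{cor: no-go}).

The theorem follows from a criterion in terms of treewidth (Theorem \ref{thm: lifetime}). After a long time the state is metastable. We show that a metastable state can be recovered from the erasure of any region of small treewidth (Theorem \ref{thm: Markov}). If the graph splits into two such regions, each of them determines the state, which can then be broadcast and carries no quantum information. The last step adapts the partition argument of \cite{BPT10}. Recovery of metastable states at a cost exponential in the volume of the region was proved by Bergamaschi, Chen and Vazirani \cite{BCV25}, following Chen and Rouz\'e \cite{CR25}. For the Gibbs state itself, a Markov property for arbitrary regions was proved by Nishikawa and Kuwahara \cite{NK26}, who also report independent proofs by Kim and by Yang.

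Several of our tools have a history. Approximating $\e^{-\beta H}$ by high-temperature factors, with errors controlled by H\"older's inequality, is due to Moln\'ar, Schuch, Verstraete and Cirac \cite{MSVC15}. Carrying a thermal state through a perturbation by inserting bounded operators is the idea behind Araki's expansionals \cite{A73} and Quantum Belief Propagation \cite{H07}. Our local idempotents are of the kind that underlies parent Hamiltonians \cite{PVCW08}. The metastability defect we use, and the recursive cutting of a thin region, also appear in \cite{DM26}, and conditional mutual information is bounded by a three-line argument in \cite{NK26}. Our argument adds an analytic family of circuits with a common exterior factor, which works for regions of any shape and is converted into an entropy bound by Wiener--Masani factorization.

The geometric input is Theorem \ref{thm: partition}, which splits every graph of growth dimension $D$ into two parts of treewidth $n^{1-2/D}\operatorname{polylog}n$. Partitions into two parts of bounded treewidth are known for graphs excluding a minor \cite{DDO04}. Our proof uses the regularity of minimal separators, an idea taken from Papasoglu's work on Uryson width \cite{P20}.

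The results have limits. The noise is Markovian. The powers of $\log n$ are not optimized, and for boxes we do not improve the lifetime bounds of \cite{DM26}. For $D=2$ our bound is quasi-polynomial, so it does not exclude a slowly diverging lifetime. We do not know whether the exponent is attained for non-integer $D$.

Section \ref{sec: setup} fixes the setting. The Markov property is stated in Section \ref{sec: Markov} and the lifetime bounds in Section \ref{sec: lifetime}, and they are proved in Sections \ref{sec: proof Markov} and \ref{sec: proof lifetime}. Two appendices contain auxiliary lemmas and the circuit estimates.

\section{Mathematical setup}\label{sec: setup}

\subsection{Graphs of polynomial growth}

Let $G$ be a graph with vertex set $\Lambda$, $|\Lambda|=n$. For $X\subseteq\Lambda$ we write $X_r$ for the set of vertices within distance $r$ of $X$, and $B_r(x)=\{x\}_r$. We say that $G$ has \emph{growth} $(\Upsilon,D)$ if
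\begin{align*}
|B_r(x)|\leq\Upsilon(1+r)^D,\qquad x\in\Lambda,\ r\geq0.
\end{align*}
Induced subgraphs inherit this property. The power $G^r$ joins distinct vertices at distance at most $r$, and $G^r[X]$ is its subgraph induced by $X$.

A set $S\subseteq U$ \emph{halves} $U$ if every component of $G[U\setminus S]$ has at most $|U|/2$ vertices. We use two standard facts about the treewidth $\tw$ \cite{RS86}. Every $U$ is halved by at most $\tw(G)+1$ vertices. Conversely, if every $U$ is halved by at most $s$ vertices, then $\tw(G)\leq s(1+\log_2n)$. We set
\begin{align*}
W_r(G)=1+\min_{A\subseteq\Lambda}\max\bigl\{\tw G^r[A],\ \tw G^r[\Lambda\setminus A]\bigr\}.
\end{align*}

\subsection{Spin systems and thermal noise}

We fix $G$ of growth $(\Upsilon,D)$ with $D\geq2$. Each vertex carries a spin of dimension at most $q$. The Hamiltonian is $H=\sum_xh_x$, where $h_x=h_x^*$ is supported in $B_{r_0}(x)$ and $\norm{h_x}\leq1$. The Gibbs state is $\rho=\e^{-\beta H}/\tr\e^{-\beta H}$ with $0<\beta<\infty$.

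At each vertex we choose a self-adjoint basis of the matrix algebra, orthonormal for the normalized trace. The letter $a$ always denotes one of these basis elements. We decompose $a=\sum_\nu a_\nu$ with $[H,a_\nu]=\nu a_\nu$. For a fixed centered Gaussian probability density $g$ we put $\hat a(\omega)=\sum_\nu g(\omega-\nu)a_\nu$.

\begin{definition}\label{def: thermal}
A Lindblad generator $\mL$ is \emph{thermal} if $\mL(\rho)=0$ and its jump operators $L_j$ include one of the two families
\begin{align*}
\bigl(\sqrt{\gamma(\nu)}\,a_\nu\bigr)_{a,\nu}\qquad\text{or}\qquad\bigl(\sqrt{\gamma(\omega)}\,\hat a(\omega)\bigr)_{a,\ \omega\in\mathbb R},
\end{align*}
where $\gamma(\omega)\geq\gamma_0\e^{-|\omega|/\gamma_0}$ for some $\gamma_0>0$. In the second case, sums over $j$ include an integral over $\omega$.
\end{definition}

This covers the Davies generator \cite{D74} and the generator of Chen, Kastoryano and Gily\'en \cite{CKG23}, both with Metropolis rates. Any Gibbs-preserving generator may be added.

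The constants $C,c>0$ and $n_0$ depend only on $\Upsilon,D,q,r_0,\beta,g,\gamma_0$, and $C,c$ may change from line to line. We assume $n\geq n_0$ throughout.

\subsection{Metastable states}

We consider states $\sigma$ on $R\Lambda$, where $R$ is a reference system of dimension at most $q^n$ on which the dynamics acts trivially. We write $\norm\cdot_p$ for Schatten norms, $S$ for the entropy and $I(A:F|B)=S(A|B)-S(A|BF)$. Complex powers of a state vanish on its kernel. We fix
\begin{align*}
m=\lceil\log^3n\rceil,\qquad\theta=\frac1{2m}.
\end{align*}

\begin{definition}
For an operator $b$ on $\Lambda$ let $\Delta_z(b)=\rho^zb\rho^{-z}\sigma^z-\sigma^zb$. The \emph{defect} of $\sigma$ is
\begin{align*}
\dfc(\sigma)=\max_a\norm{\Delta_\theta(a)}_{1/\theta}.
\end{align*}
\end{definition}

The Gibbs state has defect zero. A state of small defect may nevertheless be far from it, as the two phases of a ferromagnet show.

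\section{Markov property of metastable states}\label{sec: Markov}

The first theorem says that a region can be erased from a metastable state if its treewidth is small compared with the logarithm of the inverse defect. Its volume and its boundary play no role.

\begin{theorem}[Markov property from treewidth]\label{thm: Markov}
There is $p\geq4$, depending only on $D$, such that the following holds with $\varrho=\lceil\log^pn\rceil$. Let $A\subseteq\Lambda$, let $B=A_\varrho\setminus A$, and let $F$ consist of $R$ and $\Lambda\setminus A_\varrho$. If
\begin{align*}
\dfc(\sigma)\leq\exp\bigl(-\varrho\,(1+\tw G^\varrho[A])\bigr),
\end{align*}
then $I(A:F|B)_\sigma\leq C\e^{-c\log^2n}$.
\end{theorem}

Thermal noise produces such states from every input. This is a form of the relation between entropy production and approximate detailed balance found in \cite{BCV25}; see also \cite{DM26}.

\begin{proposition}\label{prop: defect}
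Let $\mL$ be thermal, $\sigma_0$ a state on $R\Lambda$ and $t\geq1$. There are $s\in[0,t]$ and $u\in\mathbb R$ such that $\sigma=\e^{-\i uH}\e^{s\mL}(\sigma_0)\e^{\i uH}$ satisfies $\dfc(\sigma)\leq Ct^{-c\theta}$.
\end{proposition}

\section{Lifetime of quantum memories}\label{sec: lifetime}

A channel is entanglement breaking if it consists of a measurement followed by a state preparation. With any encoder and decoder, such a channel transmits a qubit with entanglement fidelity at most $1/2$. From now on $\varrho$ is as in Theorem \ref{thm: Markov}.

\begin{theorem}[Lifetime from a bipartition]\label{thm: lifetime}
Let $\mL$ be thermal and $t\geq\exp(\varrho^2W_\varrho(G))$. Then there is an entanglement-breaking channel $\mathcal E$ with
\begin{align}\label{eq: EB}
\norm{\e^{t\mL}-\mathcal E}_\diamond\leq C\e^{-c\log^2n}.
\end{align}
In particular, $\log t_{\mathrm{mem}}\leq\varrho^2W_\varrho(G)$.
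\end{theorem}

The next theorem is purely combinatorial. Its constant depends only on $D$.

\begin{theorem}[Bipartition from volume growth]\label{thm: partition}
Every graph with $n\geq2$ vertices and growth $(\Upsilon,D)$, $D\geq2$, satisfies
\begin{align*}
W_1(G)\leq C_D\,\Upsilon^2\,n^{1-2/D}\log^{2D+3}n.
\end{align*}
\end{theorem}

Together they give our main result.

\begin{theorem}[Lifetime from volume growth]\label{thm: dimension}
There is $p'$, depending only on $D$, such that \eqref{eq: EB} holds for every thermal generator and all $t\geq\exp(n^{1-2/D}\log^{p'}n)$. In particular,
\begin{align*}
\log t_{\mathrm{mem}}\leq n^{1-2/D}\log^{p'}n.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor: no-go}
Consider a family of systems with fixed $q,r_0,\beta,g,\gamma_0$.
\begin{enumerate}
\item If the graphs have growth $(\Upsilon,2)$, then $\log t_{\mathrm{mem}}\leq\operatorname{polylog}n$.
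\item If for every $D>2$ they have growth $(\Upsilon_D,D)$, then $\log t_{\mathrm{mem}}\leq n^{o(1)}$.
\item If they are planar and have growth $(\Upsilon,D)$ for some $D$, then $\log t_{\mathrm{mem}}\leq\operatorname{polylog}n$.
\end{enumerate}
In none of these cases is the family self-correcting.
\end{corollary}

\begin{remark}
The second case contains all families of Assouad dimension at most two. For spins on a Menger sponge of side $L$ we have $D=\log20/\log3$, and Theorem \ref{thm: dimension} gives $\log t_{\mathrm{mem}}=O(L^{0.73})$. The bound for the surrounding box is $L\operatorname{polylog}L$.
\end{remark}

\begin{remark}
For integer $D\geq3$ the exponent $1-2/D$ is attained at low temperature by the codes of \cite[Theorem 11]{Y26}; see \cite{DM26} for the comparison of noise models. Classical information is not restricted by \eqref{eq: EB}. The planar Ising model keeps a bit for a time exponential in $\sqrt n$.
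\end{remark}

\section{Proofs of the Markov results}\label{sec: proof Markov}

In this section and in Appendix \ref{app: locality} we absorb $\beta$ into $H$ and replace $G$ by $G^{r_0}$, so that $r_0=1$. This only affects constants.

\begin{proof}[Proof of Theorem \ref{thm: Markov}]
Let $\epsilon=\dfc(\sigma)$ and $\ell=\lceil\log^2n\rceil$. We write $K$ for numbers bounded by $\exp(\operatorname{polylog}n)$ and $\kappa$ for numbers bounded by $C\e^{-c\log^2n}$. An operator is \emph{local near $x$} if it is supported in a ball of polylogarithmic radius around $x$. All polylogarithmic bounds are independent of $A$ and $\sigma$. Let $\mathbb S=\{0<\Re z<1/2\}$. We call its boundary lines the left and the right edge.

Lemma \ref{lem: circuits} provides circuits $N_X(\zeta)$ of invertible gates that approximate $\exp(-\zeta\sum_{x\in X}h_x)$. They have polylogarithmic depth. We can therefore fix a polylogarithmic $r>\ell$ that bounds the light cone of every product $U$ of at most $m^5$ factors $N_X(\zeta)^{\pm1}$, where $X$ and $\zeta$ may vary. By this we mean that for $b$ supported in $X'$, the gates contributing to $UbU^{-1}$ are supported in $X'_r$ and depend on the sets $X$ only through $X\cap X'_r$. By polynomial growth, if $b$ is local near $x$, then so is $UbU^{-1}$, and its norm is at most $K\norm b$.

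Let $A_i$ be the components of $G^r[A]$. The sets $B_i=(A_i)_r\setminus A_i$ lie in $B$ once $\varrho\geq r$. Strong subadditivity gives
\begin{align*}
I(A:F|B)\leq\sum_i\bigl(S(A_i|B_i)-S(A_i|R\Lambda\setminus A_i)\bigr).
\end{align*}
So we may assume that $G^r[A]$ is connected, that $B=A_r\setminus A$, and that $F$ is the complement of $AB$ in $R\Lambda$.

The aim of the first three steps is to write $\sigma^{1/2}$, up to a small error, as a fixed operator far from $A$ times a circuit that depends analytically on $z\in\mathbb S$. The last two steps turn this into the entropy bound.

\subsubsection*{An analytic family of circuits}

Consider words in three letters $M,P,Q$ and their inverses. For a word $w$ and $X'\subseteq\Lambda$, let $w[X']$ be the operator obtained by substituting
\begin{align*}
M=N_{X'}(\theta),\qquad P=N_{X'}(z/m),\qquad Q=N_{X'}(\theta-z/m).
\end{align*}
We omit the bracket when $X'=\Lambda$. With $\alpha(z)=N_\Lambda(z/m)^m$ we have $P^mQ^m=\alpha(z)\alpha(\frac12-z)$.

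Choose words $w_0=M^m,w_1,\dots,w_J=P^mQ^m$, with $J\leq m^2$, such that $w_k$ arises from $w_{k-1}$ by replacing a subword $y_k\in\{M,QP\}$ by $PQ$. If $u_k$ is the prefix before this subword and $c_k=PQy_k^{-1}$, then $w_k=u_kc_ku_k^{-1}w_{k-1}$. For $X\subseteq\Lambda$ put $X^{(k)}=\{x:B_{3kr}(x)\subseteq X\}$ and
\begin{align*}
\Theta_X(z)=\prod_{k=1}^Ju_k\,c_k[X^{(k)}]\,u_k^{-1}.
\end{align*}
In products over $k$, later factors stand on the left. The function $\Theta_X$ is entire. If every $X^{(k)}$ is replaced by $\Lambda$, then $\Theta_XM^m$ becomes $P^mQ^m$. The light cone property therefore gives
\begin{align}\label{eq: inner}
\Theta_X(z)M^m=\mathcal O(z)\,\alpha(z)\,\alpha(\tfrac12-z),
\end{align}
where $\mathcal O(z)$ commutes with all operators supported in $X^{(J+1)}$.

We claim that for $z\in\partial\mathbb S$ with $|\Im z|\leq\ell$,
\begin{align}\label{eq: layers}
\Theta_X(z)M^m=Z_1M\,Z_2M\cdots Z_mM,\qquad\norm{Z_j-1}\leq\kappa,
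\end{align}
where each $M^{j-1}Z_jM^{1-j}$ is supported in $X$.

On the left edge $P$ is unitary, and on the right edge $Q$ is. Call this letter light and the other two heavy. Every $w_k$ has $m$ heavy letters, and $y_k$ contains exactly one of them, say the $j_k$-th. Define $\pi_i(w_k)$ by taking a prefix of $w_k$ with exactly $i$ heavy letters and multiplying it on the right by the power of the light letter that equalizes the exponent sums of $P$ and $Q$. The result does not depend on the prefix. We have $\pi_i(w_0)=M^i$ and
\begin{align*}
\pi_i(w_k)=\begin{cases}\pi_i(w_{k-1}),&i<j_k,\\u_kc_ku_k^{-1}\pi_i(w_{k-1}),&i\geq j_k.\end{cases}
\end{align*}
Moreover, $u_k=\pi_{j_k-1}(w_{k-1})U_k$, where $U_k$ is a power of the light letter. Set
\begin{align}\label{eq: Z}
Z_j^{(k)}=\prod_{k'\leq k,\ j_{k'}=j}U_{k'}\,c_{k'}[X^{(k')}]\,U_{k'}^{-1},\qquad\Pi_i^{(k)}=Z_1^{(k)}M\cdots Z_i^{(k)}M.
\end{align}
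We show by induction on $k$ that
\begin{align}\label{eq: induction}
\Pi_i^{(k)}=\Bigl(\prod_{k'\leq k,\ j_{k'}\leq i}u_{k'}\,c_{k'}[X^{(k')}]\,u_{k'}^{-1}\Bigr)M^i.
\end{align}
For $i<j_k$ nothing changes in step $k$. For $i\geq j_k$, the operator $\Pi_i^{(k-1)}$ is multiplied on the left by the conjugate of $b=U_kc_k[X^{(k)}]U_k^{-1}$ under $\Pi_{j_k-1}^{(k-1)}$. The $r$-neighborhood of the support of $b$ lies in $X^{(k-1)}$. In this conjugation we may thus replace all sets $X^{(k')}$ in \eqref{eq: induction} by $\Lambda$, which turns $\Pi_{j_k-1}^{(k-1)}$ into $\pi_{j_k-1}(w_{k-1})$. The conjugate is then $u_kc_k[X^{(k)}]u_k^{-1}$, which proves \eqref{eq: induction}.

Now take $Z_j=Z_j^{(J)}$. The $U_k$ are unitary, and $\norm{c_k[X']-1}\leq\kappa$ by Lemma \ref{lem: circuits}. The support statement follows from $(X^{(1)})_{2r+1}\subseteq X$. This proves \eqref{eq: layers}.

\subsubsection*{Transporting the state}

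From now on $X=A_{3(J+2)r}$. Then $G[X]$ is connected and $A_{2r}\subseteq X^{(J+1)}$. Put $\mT(z)=\Theta_X(z)M^m$. By Lemma \ref{lem: circuits}, on $\overline{\mathbb S}$ we have
\begin{align}\label{eq: crude}
\norm{\mT(z)^{\pm1}}\leq\e^{n^2},\qquad\norm{\mT(z)^{-1}\mT'(z)}\leq K.
\end{align}
The second bound holds because $\mT^{-1}\mT'$ is a sum of conjugates of local operators, one for each gate. We can therefore choose a set $\mZ$ of at most $K$ points in $\partial\mathbb S\cap\{|\Im z|\leq\ell\}$ such that every $z$ in these two segments has a point $z'\in\mZ$ with
\begin{align}\label{eq: net}
\norm{\mT(z')^{-1}\mT(z)-1}\leq\kappa.
\end{align}

We let the parameter vary in space. For a labeling $\bz:X\to\mZ$ define
\begin{align*}
\mT_\bz=\Bigl(\prod_{z\in\mZ}\Theta_{\bz^{-1}(z)}(z)\Bigr)M^m=T_{\bz,1}\cdots T_{\bz,m},\qquad T_{\bz,j}=Z_{\bz,j}M.
\end{align*}
Here $Z_{\bz,j}$ is the product of the operators $Z_j$ from \eqref{eq: layers} for the pairs $(\bz^{-1}(z),z)$. The second equality holds because the sets $\bz^{-1}(z)$ are disjoint. At most $n$ of them are nonempty, so $\norm{Z_{\bz,j}-1}\leq\kappa$.

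In \eqref{eq: Z}, applied to the set $\bz^{-1}(z)$, the gates that are not supported in this set cancel. After deleting them, $Z_{\bz,j}$ is a circuit of polylogarithmic depth, and each gate depends only on the labels within polylogarithmic distance. Consequently, if $\bz$ and $\bz'$ differ at most at $x$ and $U$ is a unitary on the spin at $x$, then the operators
\begin{align}\label{eq: running}
Z_{\bz,j}Z_{\bz',j}^{-1}\qquad\text{and}\qquad(T_{\bz',1}\cdots T_{\bz',j})^{-1}\,U^*\,T_{\bz,1}\cdots T_{\bz,j}
\end{align}
are local near $x$, have norm at most $K$, and depend only on labels near $x$.

We transport $\sigma^{1/2}$ to these circuits by setting
\begin{align*}
\hat T_{\bz,j}=T_{\bz,j}\,\e^{\theta H}\sigma^\theta,\qquad\phi_\bz=\hat T_{\bz,1}\cdots\hat T_{\bz,m}.
\end{align*}
Since $\norm{T_{\bz,j}\e^{\theta H}-1}\leq\kappa$ and $\norm{\sigma^\theta}_{2m}=1$, H\"older's inequality gives
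\begin{align}\label{eq: close}
\norm{\phi_\bz-\sigma^{1/2}}_2\leq\kappa.
\end{align}

We have $\Delta_\theta(bb')=\rho^\theta b\rho^{-\theta}\Delta_\theta(b')+\Delta_\theta(b)b'$, and $\norm{\rho^\theta a\rho^{-\theta}}\leq2\norm a$ by Lemma \ref{lem: nested}. Expanding a local operator $b$ in products of basis elements thus gives $\norm{\Delta_\theta(b)}_{2m}\leq K\epsilon\norm b$. For $T=T_{\bz',j}$, the identity
\begin{align*}
b\,\hat T-\hat T\,(T^{-1}bT)=T\e^{\theta H}\,\Delta_\theta(T^{-1}bT)
\end{align*}
lets us move a local operator through $\hat T$ with error $K\epsilon\norm b$ in $\norm\cdot_{2m}$. In the product $U^*\phi_\bz$ write $\hat T_{\bz,j}=Z_{\bz,j}Z_{\bz',j}^{-1}\hat T_{\bz',j}$ and move the local factors to the right, one layer at a time. The operators that occur are those in \eqref{eq: running}. By H\"older's inequality,
\begin{align}\label{eq: pull}
\norm{U^*\phi_\bz-\phi_{\bz'}\,\mT_{\bz'}^{-1}U^*\mT_\bz}_2\leq K\epsilon.
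\end{align}
The circuit error $\kappa$ does not appear in \eqref{eq: pull}. This is what allows us to multiply by large constants in the next step.

\subsubsection*{A common exterior factor}

Let $\mathfrak H$ be the Hilbert space of families $(\Phi_\bz)_\bz$ of operators on $R\Lambda$, with squared norm $\sum_\bz\norm{\Phi_\bz}_2^2$. It is a tensor product with one factor for each vertex and one for $R$. Let $\mu(\bz)=(n|\mZ|)^{-N/2}$, where $N$ is the number of edges of $G[X]$ whose ends have different labels. Summing along a spanning tree gives $\sum_\bz\mu(\bz)^2\leq3|\mZ|$.

Fix $z_0\in\mZ$. For $x\in X$ let $\bz^x$ be $\bz$ with the label at $x$ reset to $z_0$. The maps
\begin{align*}
(E_\bz)_\bz\longmapsto\Bigl(\int UE_{\bz^x}U^*\,\d U\Bigr)_\bz,
\end{align*}
with the Haar integral over the unitaries at $x$, are commuting idempotents. Their common fixed points are the constant families $E_\bz=E$ with $E$ acting trivially on $X$. Conjugating them by the invertible map $(E_\bz)\mapsto(\mu(\bz)E_\bz\mT_\bz)$ yields the commuting idempotents
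\begin{align*}
(e_x\Phi)_\bz=\frac{\mu(\bz)}{\mu(\bz^x)}\int U\,\Phi_{\bz^x}\,\mT_{\bz^x}^{-1}U^*\mT_\bz\,\d U.
\end{align*}
By \eqref{eq: running} and the bounded degree of $G$, we have $\norm{e_x}\leq K$, and $e_x$ acts only on the tensor factors within a polylogarithmic distance $r_1$ of $x$. By \eqref{eq: pull}, the vector $\Phi_\bz=\mu(\bz)\phi_\bz$ satisfies $\norm{\Phi-e_x\Phi}\leq K\epsilon$.

Map each vertex of $X$ to a nearest vertex of $A$, and replace the vertices in a tree decomposition of $G^\varrho[A]$ by their preimages. For $\varrho\geq2r_1+6(J+2)r$ this shows
\begin{align*}
1+\tw G^{2r_1}[X]\leq(1+\tw G^\varrho[A])\operatorname{polylog}n,
\end{align*}
where the last factor does not depend on $\varrho$. By Lemma \ref{lem: cutting}, the distance from $\Phi$ to the common fixed space of the $e_x$ is at most
\begin{align*}
\epsilon\,\exp\bigl((1+\tw G^\varrho[A])\operatorname{polylog}n\bigr).
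\end{align*}
We choose $p$ so large that, by the hypothesis on $\epsilon$, this is at most $\kappa$.

Constant labelings have $\mu=1$. Hence there is one operator $E$, acting trivially on $X$, with $\norm{E\mT(z)-\sigma^{1/2}}_2\leq\kappa$ for all $z\in\mZ$; here we used \eqref{eq: close}. By \eqref{eq: net} and \eqref{eq: crude}, the entire function $\Psi(z)=E\mT(z)$ satisfies
\begin{align}\label{eq: Psi}
\norm{\Psi(z)-\sigma^{1/2}}_2\leq\kappa\quad(z\in\partial\mathbb S,\ |\Im z|\leq\ell),\qquad\norm{\Psi(z)}_2\leq2\e^{2n^2}\quad(z\in\overline{\mathbb S}).
\end{align}
By \eqref{eq: inner}, $\Psi(z)=\tilde E(z)\alpha(z)\alpha(\frac12-z)$, where $\tilde E=E\mathcal O$ acts trivially on $A_{2r}$.

\subsubsection*{The outer factorization}

Write $\alpha=\alpha_1\alpha_0$, where $\alpha_0$ consists of the gates acting on $A$ and their light cone to the right. Then $\alpha_0$ is supported in $AB$ and $\alpha_1$ acts trivially on $A$. Both are unitary on the left edge, and $\norm{\alpha^{\pm1}},\norm{\alpha_0^{\pm1}}\leq\e^{n^2|\Re z|/4}$.

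We use the Wiener--Masani theorem \cite{WM57}: a measurable positive matrix function on the unit circle, bounded with bounded inverse, equals $ff^*$ almost everywhere for a bounded analytic matrix function $f$ on the disc with bounded inverse. After a conformal map we obtain such an $f$ on $\mathbb S$, with values in the operators on $B$, satisfying $ff^*=1$ on the left edge and $ff^*=\tr_A(\alpha_0\alpha_0^*)$ on the right edge. Boundary identities are understood almost everywhere.

The function $Y=f^{-1}\alpha_0$ is unitary on the left edge and satisfies $\tr_A(YY^*)=1$ on the right edge. The three-line theorem gives $\norm{Y(z)^{\pm1}}\leq\e^{n^2\Re z}$. By the reflection $Y(-\bar z)=(Y(z)^*)^{-1}$, it extends analytically across the left edge. Multiplying $f$ on the right by a constant unitary, we arrange $Y(0)=1$. Then $Y'(0)$ is self-adjoint, and Cauchy's estimates give, for $0<s\leq n^{-2}/2$,
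\begin{align}\label{eq: Taylor}
\norm{Y'(0)}\leq Cn^2,\qquad Y(s)^{-1}=1-sY'(0)+O(n^4s^2),\qquad\alpha(s)^{\pm1}=1+O(n^2s).
\end{align}
For an operator $O$ on $BF$, the map $O\mapsto OY(z)$ preserves the operator norm on the left edge and the Hilbert--Schmidt norm on the right edge. Stein interpolation yields
\begin{align}\label{eq: Stein}
\norm{OY(z)}_{1/\Re z}\leq\norm O_{1/\Re z},\qquad z\in\mathbb S.
\end{align}
Norms of operators that act trivially on $A$ are taken on $BF$.

The same bound without $F$ gives $\norm{\sigma_B^sY(s)}_{1/s}\leq1$, and hence $|\tr(\sigma_B^sY(s)\sigma_{AB}^{1-s})|\leq1$. Equality holds at $s=0$. Differentiating there, we find
\begin{align}\label{eq: first}
S(A|B)+\tr\bigl(\sigma Y'(0)\bigr)\leq0.
\end{align}

\subsubsection*{The reverse entropy bound}

Define the bounded analytic functions
\begin{align*}
\Gamma(z)=\tilde E(z)\,\alpha(z)Y(z)^{-1}\,\alpha(\tfrac12-z)Y(\tfrac12-z)^{-1},\qquad v(z)=\alpha(z)Y(z)^{-1}\alpha(z)^{-1}.
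\end{align*}
Since $\alpha Y^{-1}=\alpha_1f$, the operator $\Gamma(z)$ acts trivially on $A$. The operator $v(z)$ is supported in $A_{2r}$ and commutes with $\tilde E(z)$. Thus
\begin{align}\label{eq: Gamma}
\Gamma(z)Y(\tfrac12-z)=v(z)\Psi(z).
\end{align}
On the left edge $v(z)$ is unitary and $\frac12-z$ lies on the right edge, so $\norm{\Gamma(z)}_2=\norm{\Psi(z)}_2$. On the right edge $\alpha(\frac12-z)$ and $Y(\frac12-z)$ are unitary, so again
\begin{align*}
\norm{\Gamma(z)}_2=\norm{\tilde E(z)\alpha_1(z)f(z)}_2=\norm{\tilde E(z)\alpha(z)}_2=\norm{\Psi(z)}_2.
\end{align*}
Seen from a real point $s\in\mathbb S$, the part of $\partial\mathbb S$ with $|\Im z|>\ell$ has harmonic measure at most $C\e^{-2\pi\ell}$. The functions $\log\norm\Gamma_2$ and $\log\norm{\Psi-\sigma^{1/2}}_2$ are subharmonic. By \eqref{eq: Psi} we can therefore fix $s=\e^{-c\log^2n}$, with $c$ small, such that
\begin{align*}
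\norm{\Gamma(s)}_2\leq1+s^2,\qquad\norm{\Psi(s)-\sigma^{1/2}}_2\leq s^2.
\end{align*}
Together with \eqref{eq: Taylor} and \eqref{eq: Gamma}, this gives, in Hilbert--Schmidt norm,
\begin{align}\label{eq: expansion}
\Gamma(s)Y(\tfrac12-s)=(1-sY'(0))\sigma^{1/2}+O(n^4s^2).
\end{align}

Let $\omega=\Gamma(s)\Gamma(s)^*+s^2/\dim(BF)$, an operator on $BF$. Then $\tr\omega\leq1+O(s^2)$ and $\norm{\log\omega}\leq Cn$. Since $\Gamma(s)$ equals $\omega^{1/2}$ times a contraction, $\omega^{-s}\Gamma(s)$ has norm at most $1+O(s^2)$ for the Schatten exponent $1/(\frac12-s)$. Equation \eqref{eq: Stein} and H\"older's inequality give
\begin{align*}
\Re\tr\bigl(\sigma^{1/2+s}\,\omega^{-s}\,\Gamma(s)Y(\tfrac12-s)\bigr)\leq1+O(s^2).
\end{align*}
We insert \eqref{eq: expansion} and expand the two powers to first order in $s$. For $\sigma^{1/2+s}$ the remainder is controlled by $\tr(\sigma\log^4\sigma)\leq Cn^4$. The result is
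\begin{align*}
-S(ABF)-\tr(\sigma_{BF}\log\omega)-\tr\bigl(\sigma Y'(0)\bigr)\leq Cn^4s.
\end{align*}
By Klein's inequality, $-\tr(\sigma_{BF}\log\omega)\geq S(BF)-O(s^2)$. Hence $-S(A|BF)-\tr(\sigma Y'(0))\leq Cn^4s$. Adding \eqref{eq: first} gives $I(A:F|B)\leq Cn^4s$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: defect}]
We also write $\rho$ for $\rho\otimes1/\dim R$. Let $\rho=\sum_i\rho_iP_i$ and $\sigma=\sum_j\sigma_jP'_j$ be spectral decompositions. For $\lambda>0$ the quadratic function
\begin{align*}
\mathcal Q(Y)=\tr\bigl(\sigma(1-Y)^*(1-Y)\bigr)+\lambda\tr(\rho YY^*)
\end{align*}
has the unique minimizer $Y_\lambda=\sum_{i,j}\frac{\sigma_j}{\lambda\rho_i+\sigma_j}P_iP'_j$. Let $\mathcal Q_\lambda$ be the minimum. Evaluating scalar integrals gives Kosaki's formula \cite{K86} and a Mellin transform:
\begin{align}\label{eq: Kosaki}
S(\sigma\Vert\rho)=\int_0^\infty\Bigl(\frac\lambda{1+\lambda}-\mathcal Q_\lambda\Bigr)\frac{\d\lambda}\lambda,\qquad\rho^{-z}\sigma^z=\frac{\sin\pi z}\pi\int_0^\infty\lambda^{z-1}Y_\lambda\,\d\lambda\quad(0<\Re z<1).
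\end{align}

Let $\sigma=\e^{s\mL}(\sigma_0)$. When differentiating $\mathcal Q_\lambda$ in $s$ we may keep $Y_\lambda$ fixed, and we may add $\lambda\tr(\mL(\rho)Y_\lambda Y_\lambda^*)=0$. The adjoint generator satisfies
\begin{align*}
\mL^\dagger(O^*O)=\mL^\dagger(O)^*O+O^*\mL^\dagger(O)+\sum_j[L_j,O]^*[L_j,O].
\end{align*}
The terms linear in $\mL^\dagger(Y_\lambda)$ form a first variation of $\mathcal Q$ and vanish. Thus $\partial_s\mathcal Q_\lambda\geq\lambda\sum_j\norm{\rho^{1/2}[L_j^*,Y_\lambda]}_2^2$. Since $S(\sigma_0\Vert\rho)\leq Cn$, there is $s\in[0,t]$ with
\begin{align}\label{eq: EP}
\int_0^\infty\sum_j\norm{\rho^{1/2}[L_j^*,Y_\lambda]}_2^2\,\d\lambda\leq Cn/t.
\end{align}

For $\Omega\geq1$ let $b_a=\int_{-\Omega}^\Omega\hat a(\omega)\,\d\omega=\sum_\nu k(\nu)a_\nu$, where $k=1_{[-\Omega,\Omega]}*g$. We claim that, after conjugating $\sigma$ with a suitable $\e^{-\i uH}$,
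\begin{align}\label{eq: filtered}
\sum_a\int_0^\infty\norm{\rho^{1/2}[b_a,Y_\lambda]}_2^2\,\d\lambda\leq\e^{C\Omega}n/t.
\end{align}
For the second family in Definition \ref{def: thermal}, this follows from \eqref{eq: EP} and the Cauchy--Schwarz inequality with $u=0$. For the first family, conjugating $\sigma$ conjugates $Y_\lambda$, and the mean over $u\in\mathbb R$ of each integrand is $\sum_\nu k(\nu)^2\norm{\rho^{1/2}[a_\nu,Y_\lambda]}_2^2$. As $k(\nu)^2\leq\e^{C\Omega}\gamma(-\nu)$, some $u$ satisfies \eqref{eq: filtered}.

The operator $\hat a(\omega)$ is the Fourier transform of a Gaussian times $\e^{\i uH}a\e^{-\i uH}$. Shifting the contour by $\pm\i\beta_0/2$ and using Lemma \ref{lem: nested}, we get $\norm{\rho^y\hat a(\omega)\rho^{-y}}\leq C\e^{-\beta_0|\omega|/2}$ for $0\leq y\leq\theta$. Hence $\norm{b_a}\leq C$ and $\norm{\Delta_\theta(a-b_a)}_{1/\theta}\leq C\e^{-c\Omega}$.

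Finally, $\Delta_z(b_a)=\rho^z[b_a,\rho^{-z}\sigma^z]$. We insert \eqref{eq: Kosaki} with $z=\frac12+\i y$ and split the integral at $\lambda=\e^{\pm N}$, where $N=Cn+\log t$. The middle part is bounded by Cauchy--Schwarz and \eqref{eq: filtered}, and the tails by $\norm{Y_\lambda}_2\leq\e^{Cn}\min(1,1/\lambda)$. This gives
\begin{align*}
\norm{\Delta_{1/2+\i y}(b_a)}_2\leq\cosh(\pi y)\,\e^{C\Omega}\,n\,t^{-1/3},\qquad\norm{\Delta_{\i y}(b_a)}\leq C.
\end{align*}
Stein interpolation for $\e^{z^2}\Delta_z(b_a)$ yields $\norm{\Delta_\theta(b_a)}_{1/\theta}\leq C(\e^{C\Omega}nt^{-1/3})^{2\theta}$. Since $n^{2\theta}\leq C$, the choice $\Omega=1+c\log t$ with small $c$ completes the proof.
\end{proof}

\section{Proofs of the lifetime results}\label{sec: proof lifetime}

\begin{proof}[Proof of Theorem \ref{thm: lifetime}]
Let $\Lambda=A\sqcup A'$ attain $W_\varrho(G)$, and let $\sigma_0$ be any input on $R\Lambda$. Let $\sigma$ be the state from Proposition \ref{prop: defect}. Since $\varrho\geq\log^4n$, it satisfies the hypothesis of Theorem \ref{thm: Markov} for both $A$ and $A'$. By strong subadditivity, $I(A:R|A')$ and $I(A':R|A)$ are at most $\kappa$, where $\kappa$ again denotes numbers bounded by $C\e^{-c\log^2n}$.

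The Fawzi--Renner theorem \cite{FR15} provides a channel $\mathcal R':A'\to\Lambda$ with $\norm{\mathcal R'(\sigma_{RA'})-\sigma}_1\leq2\sqrt{I(A:R|A')}$, and likewise a channel $\mathcal R:A\to\Lambda$. The channel $\mathcal R\otimes\mathcal R'$ maps $\Lambda$ to two copies of $\Lambda$, and each of its marginals changes $\sigma$ by at most $\kappa$ in trace norm. We iterate it along a binary tree of depth $n^2$ and permute the $2^{n^2}$ outputs at random. The marginal of one output changes $\sigma$ by at most $n^2\kappa$.

By Chiribella's de Finetti theorem \cite{C10}, the marginal of a channel with $k$ permutation-invariant outputs of dimension $d$ is within $O(d^2/k)$ of an entanglement-breaking channel in diamond norm. Since $d\leq q^n$, there is an entanglement-breaking channel on $\Lambda$ that changes $\sigma$ by at most $\kappa$. The state $\sigma$ is obtained from $\sigma_0$, and $\e^{t\mL}(\sigma_0)$ from $\sigma$, by channels on $\Lambda$. Composing the three channels, we obtain an entanglement-breaking $\mathcal E$ with $\norm{(\e^{t\mL}-\mathcal E)(\sigma_0)}_1\leq\kappa$.

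It remains to choose $\mathcal E$ independently of the input. For a state $\tau$ on $\Lambda$ with purification $\psi_\tau$, the quantity $\norm{(\e^{t\mL}-\mathcal E)(\psi_\tau)}_1$ is convex in $\mathcal E$. It is concave in $\tau$, as one sees by purifying a mixture with a flag and dephasing the flag. Entanglement-breaking channels form a compact convex set, so the minimax theorem gives \eqref{eq: EB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: partition}]
In this proof constants depend only on $D$. For each nonempty $U\subseteq\Lambda$ let $S(U)$ be a set of minimal size that halves $U$. Lemma \ref{lem: balls} gives
\begin{align}\label{eq: separator size}
|S(U)|\leq C\,\Upsilon^{1/D}|U|^{1-1/D}\log n.
\end{align}

\subsubsection*{Minimal separators lose one dimension at every scale}

We claim that for all $x\in\Lambda$ and integers $r\geq0$,
\begin{align}\label{eq: regular}
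|S(U)\cap B_r(x)|\leq C\,\Upsilon\,(1+r)^{D-1}\log n.
\end{align}
If $\Upsilon(2r+2)^D>|U|/2$, this follows from \eqref{eq: separator size}. Otherwise, one of the spheres around $x$ with radius $r+1,\dots,2r+1$ has at most $2^D\Upsilon(1+r)^{D-1}$ vertices. Remove $B_r(x)$ from $S(U)$ and add the part of this sphere that lies in $U$. The new set still halves $U$: a component inside the sphere has at most $\Upsilon(2r+2)^D$ vertices, and a component outside is contained in an old component. Minimality gives \eqref{eq: regular}.

\subsubsection*{The two colors}

We define pieces recursively, starting with the piece $\Lambda$ of level zero. For a piece $U$ of level $j$, let $\partial U$ be the set of its vertices with a neighbor outside $U$. Give the set
\begin{align*}
T(U)=\partial U\cup S(U)
\end{align*}
the color $j\bmod2$. The children of $U$ are the components of $G[U\setminus T(U)]$, and they have level $j+1$. Sizes at least halve in each step, so $j\leq\log_2n$ and every vertex is colored.

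A child of $U$ avoids $\partial U$, so all its outer neighbors lie in $T(U)$. Hence an edge between different sets $T(\cdot)$ always joins a parent to a child, and its ends have different colors. Every monochromatic component therefore lies in a single set $T(U)$.

The same observation shows by induction that $T(U)$ lies within distance $j$ of the union of the $j+1$ separators of $U$ and its ancestors. Equations \eqref{eq: separator size} and \eqref{eq: regular} then give
\begin{align*}
|T(U)|\leq\Upsilon'n^{1-1/D},\qquad|T(U)\cap B_r(x)|\leq\Upsilon'(1+r)^{D-1},\qquad\Upsilon'=C\,\Upsilon^2\log^{2D+1}n.
\end{align*}
So $G[T(U)]$ has growth $(\Upsilon',D-1)$. By Lemma \ref{lem: balls}, each of its vertex subsets is halved by at most
\begin{align*}
C\,\Upsilon'^{\,1/(D-1)}\bigl(\Upsilon'n^{1-1/D}\bigr)^{1-1/(D-1)}\log n=C\,\Upsilon'n^{1-2/D}\log n
\end{align*}
vertices. Passing to the treewidth costs one more factor $\log n$.
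\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dimension}]
The graph $G^\varrho$ has growth $(\Upsilon\varrho^D,D)$, and $W_\varrho(G)=W_1(G^\varrho)$. Insert the bound of Theorem \ref{thm: partition} into Theorem \ref{thm: lifetime}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: no-go}]
The first two cases follow from Theorem \ref{thm: dimension}. In the planar case, order each component of $G$ into layers by the distance from a root. Group the layers into bands of $\varrho$ consecutive layers and color the bands alternately. A monochromatic component of $G^\varrho$ lies in one band. Paths of length at most $\varrho$ between its vertices stay within $3\varrho$ consecutive layers, and these induce a subgraph of treewidth $O(\varrho)$ \cite{RS84}. Replacing each bag of a tree decomposition by its $\varrho$-neighborhood in this subgraph shows $W_\varrho(G)\leq C\varrho^{D+1}$. Theorem \ref{thm: lifetime} applies.
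\end{proof}

\appendix

\section{Technical lemmas}

\begin{lemma}\label{lem: cutting}
Let $(e_x)_{x\in X}$ be commuting idempotents of norm at most $K$, where $K\geq1$, on a tensor product of Hilbert spaces indexed by $\Lambda$ and $R$. Assume that $e_x$ acts only on the factors in $B_{r_1}(x)$, and let $V=1+\tw G^{2r_1}[X]$. If $\norm{\Phi-e_x\Phi}\leq\eta$ for all $x\in X$, then the distance from $\Phi$ to the common fixed space is at most $n\eta K^{V(1+\log_2n)}$.
\end{lemma}

\begin{proof}
For $U\subseteq X$ let $\Pi_U$ be the orthogonal projection onto the vectors fixed by all $e_x$ with $x\in U$, and let $\delta(U)=\norm{\Phi-\Pi_U\Phi}$. The projection $\Pi_U$ acts only on the factors in $U_{r_1}$. Choose a set $S$ with $|S|\leq V$ that halves $U$ in $G^{2r_1}$, and let $U_i$ be the remaining components. The projections $\Pi_{U_i}$ act on disjoint factors. Hence $\Phi'=\prod_i\Pi_{U_i}\Phi$ is fixed by all $e_x$ with $x\in U\setminus S$, and $\norm{\Phi-\Phi'}\leq\sum_i\delta(U_i)$.

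Put $e_S=\prod_{x\in S}e_x$. Since the idempotents commute, $e_S\Phi'$ is fixed by all $e_x$ with $x\in U$. Thus
\begin{align*}
\delta(U)\leq\norm{\Phi-e_S\Phi}+\norm{e_S}\,\norm{\Phi-\Phi'}\leq K^V\Bigl(|S|\eta+\sum_i\delta(U_i)\Bigr).
\end{align*}
Induction gives $\delta(U)\leq|U|\,\eta\,K^{V(1+\log_2|U|)}$.
\end{proof}

The next lemma is the usual region-growing argument \cite{LR99}.

\begin{lemma}\label{lem: balls}
A graph with $N\geq2$ vertices and growth $(\Upsilon,D')$, $D'\geq1$, is halved by at most $4(2\Upsilon)^{1/D'}N^{1-1/D'}\log_2N$ vertices.
\end{lemma}

\begin{proof}
Let $L=(N/2\Upsilon)^{1/D'}$, so that the asserted bound is $\delta N$ with $\delta=4\log_2N/L$. If $\delta\geq1$, take all vertices. Otherwise $L>4$, and $r_*=\lfloor L\rfloor-1\geq L/2$ satisfies $(1+\delta)^{r_*}>N$. Given a vertex $x$, there is thus $r<r_*$ with $|B_{r+1}(x)|\leq(1+\delta)|B_r(x)|$, and $|B_r(x)|\leq N/2$. Put the sphere of radius $r+1$ into the separator, delete $B_{r+1}(x)$, and repeat in the remaining graph. In total at most $\delta N$ vertices enter the separator.
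\end{proof}

\section{Locality estimates}\label{app: locality}

We call $H^X=\sum_{x\in X}h_x$, for $X\subseteq\Lambda$, a partial Hamiltonian.

\begin{lemma}\label{lem: nested}
There is a constant $\beta_0>0$ with the following property. Let $b$ be supported in $B_1(x)$, let $H_1,\dots,H_j$ be partial Hamiltonians, and let $\sum_i|\zeta_i|\leq\beta_0$. Then the terms of total order $k$ in the expansion of $\e^{\zeta_1\ad H_1}\cdots\e^{\zeta_j\ad H_j}(b)$ have total norm at most $2^{-k}\norm b$, and they involve only $h_y$ with $y\in B_{2k}(x)$.
\end{lemma}

\begin{proof}
In a nested commutator, the $i$-th interaction term must overlap $b$ or an earlier term. This leaves at most $Ci$ choices, so a $k$-fold commutator with partial Hamiltonians has norm at most $C^kk!\norm b$. The absolute values of the coefficients of order $k$ sum to $(\sum_i|\zeta_i|)^k/k!$.
\end{proof}

The following circuits are a version of the interaction-picture factorization of \cite{O06}.

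\begin{lemma}\label{lem: circuits}
Let $\ell=\lceil\log^2n\rceil$. For $X\subseteq\Lambda$ there are circuits $N_X(\zeta)$, made of $O(\ell^D)$ layers of gates with disjoint supports, with one gate $g_x$ for each $x\in X$, such that:
\begin{enumerate}
\item The gate $g_x$ is supported in $B_{\ell+1}(x)\cap X_1$ and depends on $X$ only through $X\cap B_\ell(x)$. It is entire in $\zeta$, equals $1$ at $\zeta=0$, and satisfies $\norm{g_x^{\pm1}}\leq\exp(C\ell^D|\Re\zeta|)$. In particular, it is unitary for imaginary $\zeta$.
\item For $|\zeta|\leq\beta_0/8$ we have $\norm{N_X(\zeta)\e^{\zeta H^X}-1}\leq C\e^{-c\log^2n}$. A product of at most four factors $N_X(\zeta_i)^{\pm1}$ with $|\zeta_i|\leq\beta_0/8$ and $\sum_i\pm\zeta_i=0$ is within $C\e^{-c\log^2n}$ of the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Color $\Lambda$ with $O(\ell^D)$ colors so that vertices of equal color have distance larger than $2\ell+2$, and order the vertices color by color. For $x\in X$ let $H_{<x}$ be the sum of the $h_y$ with $y\in X$ and $y<x$, and let $H_x$ be the part of this sum with $y\in B_\ell(x)$. Set
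\begin{align*}
g_x=\e^{\zeta H_x}\e^{-\zeta(H_x+h_x)},\qquad N_X(\zeta)=\prod_{x\in X}g_x,
\end{align*}
with the vertices increasing from left to right. The first assertion is immediate.

Let $\tilde g_x$ be defined like $g_x$, with $H_{<x}$ in place of $H_x$. Put $1+\delta_x=\e^{-\zeta H_{<x}}g_x\tilde g_x^{-1}\e^{\zeta H_{<x}}$. Telescoping gives
\begin{align*}
N_X(\zeta)=\prod_{x\in X}(1+\delta_x)\;\e^{-\zeta H^X}.
\end{align*}
The gates $g_x$ and $\tilde g_x$ are ordered exponentials along $[0,\zeta]$ with generators $-\e^{\zeta'\ad H_x}(h_x)$ and $-\e^{\zeta'\ad H_{<x}}(h_x)$. Conjugate both generators by $\e^{uH^X}\e^{-\zeta H_{<x}}$, where $|u|+2|\zeta|\leq\beta_0$. By Lemma \ref{lem: nested} the results are bounded, and their expansions agree up to total order $\ell/2$. Hence $\norm{\e^{uH^X}\delta_x\e^{-uH^X}}\leq C2^{-\ell/2}$ by Duhamel's formula. Taking $u=0$ gives the first estimate. In a product of at most four factors with total time zero, the exponentials of $H^X$ cancel and conjugate each $\delta_x$ by a time $|u|\leq\beta_0/2$. This gives the second.
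\end{proof}

\end{document}
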